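\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lul}{\underline{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thmx}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
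\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Boundedness and moduli of quiver sheaves]{Boundedness and moduli of multi-Gieseker semistable quiver sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maslovari\'c and Sepp\"anen constructed moduli spaces of multi-Gieseker semistable quiver sheaves under a boundedness hypothesis. We determine exactly when this hypothesis is automatic. For quiver sheaves of dimension $d$ on smooth projective $n$-folds with $N\geq 2$ polarizations, this is the case if and only if either $d\leq 2$, or $d=n=3$ and $\min(N,s)\leq 2$, where $s$ is the largest number of vertices in a strongly connected component of the quiver. In these cases boundedness is uniform over the whole parameter space, and only finitely many moduli spaces occur. In all other cases we construct unbounded semistable families on toric varieties.
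\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A construction of a moduli space of sheaves by Geometric Invariant Theory starts from a scheme of finite type that parametrizes all semistable objects with given invariants. For Gieseker semistability with respect to one ample line bundle, such a scheme exists by the boundedness theorems of Maruyama and Simpson (cf.\ \cite{HL}, \cite{Si}).

The situation changes when several polarizations are used at once. Greb, Ross, and Toma (\cite{GRT}) introduced multi-Gieseker semistability, which is defined by a nonnegative combination of Hilbert polynomials, and constructed moduli spaces under the assumption that the semistable sheaves are bounded. They verified this for torsion-free sheaves on a smooth variety if the dimension is at most three, the Picard rank is at most two, or the rank is at most two (\cite{GRT}, Corollary 6.12). For pure sheaves of dimension two, boundedness is due to Pavel, Ross, and Toma (\cite{PRT24}).

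Maslovari\'c and Sepp\"anen (\cite{MS}) extended the construction to quiver sheaves. Let $X$ be a smooth projective variety over an algebraically closed field $\Bbbk$ of characteristic zero, let $\Lul=(L_1,\ldots,L_N)$ be ample line bundles on $X$, and let $Q=(Q_0,Q_1)$ be a finite nonempty quiver. A quiver sheaf $\E$ consists of coherent sheaves $\E_i$ at the vertices and morphisms along the arrows. Let $\Sigma$ be the set of matrices $\sigma=(\sigma_{ij})\in\R_{\geq 0}^{Q_0\times N}$ all of whose rows $\sigma_i$ are nonzero. We call $\sigma$ \emph{positive} if all its entries are positive. Put
$$P^\sigma_\E(t)=\sum_{i\in Q_0}\sum_{j=1}^N\sigma_{ij}\,\chi(\E_i\otimes L_j^t)=\sum_e\alpha^\sigma_e(\E)\frac{t^e}{e!}.$$
Suppose that $\E\neq 0$ and that all $\E_i$ are zero or pure of dimension $d$, and put $p^\sigma_\E=P^\sigma_\E/\alpha_d^\sigma(\E)$. Then $\E$ is \emph{$\sigma$-semistable} if $p^\sigma_\F\leq p^\sigma_\E$ in the lexicographic order for all nonzero proper quiver subsheaves $\F$, and \emph{$\sigma$-stable} if these inequalities are strict. The topological type of $\E$ is the tuple $\tau=(\ch(\E_i)\td(X))_i$ of rational cycles modulo algebraic equivalence.

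The main theorem of \cite{MS} provides a quasi-projective coarse moduli space $M^\sigma$ \emph{if} the $\sigma$-semistable quiver sheaves of type $\tau$ are bounded. This hypothesis is verified there only when all rows of $\sigma$ coincide, and in the three cases of \cite{GRT} listed above (\cite{MS}, Theorem 8.7). For such $\sigma$ each $\E_i$ is itself semistable, so the arrows have no influence on semistability. For general $\sigma$ the question is left open in \cite{MS}, even on curves.

In this paper we determine for which quivers and in which dimensions the hypothesis can be dropped. Two vertices lie in the same \emph{strongly connected component} of $Q$ if each can be reached from the other by an oriented path. Let $s(Q)$ be the largest number of vertices in such a component. Thus $s(Q)=1$ if $Q$ has no oriented cycles.

\begin{thmx}[cf.\ Theorems \ref{T:dim2}, \ref{T:dim3}, \ref{T:negative}]\label{T:main}
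Let $Q$ be a quiver, and let $N\geq 1$ and $0\leq d\leq n$ be integers. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For every smooth projective variety $X$ of dimension $n$, every $N$-tuple $\Lul$ and every topological type $\tau$ of dimension $d$, the quiver sheaves of type $\tau$ which are $\sigma$-semistable for at least one $\sigma\in\Sigma$ form a bounded family.
\item For all such $X,\Lul,\tau$ and each positive rational $\sigma$, the $\sigma$-semistable quiver sheaves of type $\tau$ form a bounded family.
\item $N=1$, or $d\leq 2$, or $d=n=3$ and $\min(N,s(Q))\leq 2$.
\end{enumerate}
\end{thmx}

On threefolds, the answer therefore depends on the shape of the quiver. Semistable sheaves are bounded there, and so are semistable quiver sheaves for every quiver with two vertices, but for the oriented triangle they need not be. For moduli spaces we obtain the following.

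\begin{thmx}[cf.\ Section \ref{S:moduli}]\label{T:moduli}
Assume that condition (iii) holds, and fix $X$, $\Lul$, $\tau$ and a set of relations on $Q$. For every positive $\sigma$, the coarse moduli space $M^\sigma$ of $\sigma$-semistable quiver sheaves of type $\tau$ satisfying the relations exists as a quasi-projective scheme. It is projective if $Q$ has no oriented cycles and $\sigma$ is rational. Only finitely many schemes $M^\sigma$ occur as $\sigma$ varies.

If (iii) fails and $\Bbbk$ is uncountable, there are $X$, $\Lul$, $\tau$ and a positive rational $\sigma$ for which the $S$-equivalence classes of $\sigma$-semistable quiver sheaves of type $\tau$ have no coarse moduli space of finite type.
\end{thmx}

In particular, no boundedness hypothesis is needed for arbitrary quivers on surfaces, or for quivers without oriented cycles on threefolds. The passage from boundedness to the existence and projectivity of $M^\sigma$ is the one in \cite{MS}, where it is carried out for positive $\sigma$. The finiteness statement comes from a finite set of walls in all of $\Sigma$. Under (iii), this excludes the accumulation of walls at the boundary which is contemplated in \cite{MS}, Section 7.1.

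The failure of boundedness is not caused by mixing polarizations at a single vertex. Call $\sigma$ \emph{elementary} if each row has exactly one nonzero entry, so that each vertex carries an ordinary Hilbert polynomial.

\begin{thmx}[cf.\ Proposition \ref{P:easy}, Theorem \ref{T:negative}]\label{T:elementary}
Let $\sigma$ range over the elementary parameters in (i), and over the rational elementary parameters in (ii). Then each of these two assertions holds if and only if (iii) holds or $s(Q)=1$.
\end{thmx}

The proofs use three different arguments. For $d\leq 2$ we filter each $\E_i$ by sheaves which are semistable for varying $L_j$. This bounds the bottom and top cohomology, and Beilinson's theorem gives boundedness. On threefolds we filter the whole quiver sheaf by the Harder--Narasimhan filtration of one auxiliary curve class, chosen so that the Bogomolov inequalities at the different vertices can be added up. The unbounded families are subsheaves of sums of line bundles on toric varieties, and they are made stable by elementary transformations.

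We close with some remarks on related work. The stability conditions of Schmitt (\cite{Sch}) and \'Alvarez-C\'onsul (\cite{A}) use a single polarization, and the case $N=1$ is included above only for completeness. For the trivial quiver, our boundedness theorems for $d=2$ and $d=n=3$ reduce to the results of \cite{PRT24} and \cite{GRT} just quoted. The combination of the Bogomolov inequality with the Hodge index theorem is the method of \cite{GRT}, Section 6, and it is developed further in \cite{PRT25}. Finally, Theorem \ref{T:main} concerns all varieties of a given dimension. On special varieties or in small rank, boundedness can hold outside the range (iii), as \cite{MS}, Theorem 8.7 shows.

\section{Quiver sheaves}

We fix notation and derive the consequences of semistability for the individual sheaves $\E_i$.

\subsection{Basic notions}

Sheaves of dimension zero and fixed length are bounded, so we assume $d\geq 1$. ``Pure'' means pure of dimension $d$ or zero. A family of quiver sheaves is bounded if the sheaves at each vertex are bounded.

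For an ample $L$ and a pure sheaf $G\neq 0$, write $\chi(G\otimes L^t)=\sum_e\alpha_e^L(G)t^e/e!$ and $\mu^L(G)=\alpha^L_{d-1}(G)/\alpha_d^L(G)$. The extreme Harder--Narasimhan slopes are denoted by $\mu^L_{\max}(G)$ and $\mu^L_{\min}(G)$. They are bounded on bounded families. We use the following standard results (\cite{HL}, Corollary 3.3.8, Theorem 3.3.7 and Lemma 1.7.9).

\begin{theorem}\label{T:standard}
\begin{enumerate}
\item (Le Potier, Simpson) If $L$ is very ample and $G$ is pure, then $h^0(G\otimes L^t)$ is bounded in terms of $d$, $t$ and upper bounds for $\alpha_d^L(G)$ and $\mu^L_{\max}(G)$.
\item (Maruyama, Simpson) The pure sheaves with fixed Hilbert polynomial and $\mu^L_{\max}$ bounded above form a bounded family.
\item (Grothendieck) If $G$ runs through a bounded family of pure sheaves, then the saturated subsheaves of $G$ with $\mu^L$ bounded below form a bounded family.
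\end{enumerate}
\end{theorem}

The slope of a pure quiver sheaf $\F\neq0$ is $\mu^\sigma(\F)=\alpha^\sigma_{d-1}(\F)/\alpha^\sigma_d(\F)$. It is a convex combination of the numbers $\mu^{L_j}(\F_i)$ with $\F_i\neq 0$. Hence there is a constant $C_0$, depending only on $\tau$ and $\Lul$, such that $|\mu^\sigma(\E)|\leq C_0$ for all $\E$ of type $\tau$ and all $\sigma\in\Sigma$. If $\E$ is $\sigma$-semistable, its nonzero quiver subsheaves have slope at most $C_0$, and its nonzero pure quotients have slope at least $-C_0$.

If $d=n=\dim X$, put $\gamma_i=\sum_j\sigma_{ij}L_j^{n-1}$. The Riemann--Roch theorem gives
\begin{equation}\label{E:RR}
\alpha^\sigma_{n-1}(\F)=\sum_i\gamma_i\cdot\Big(c_1(\F_i)-\tfrac12\rk(\F_i)K_X\Big),\qquad
\alpha^\sigma_n(\F)=\sum_{i,j}\sigma_{ij}\rk(\F_i)L_j^n .
\end{equation}

\subsection{Properties of stability}

In the next two lemmas, $\E$ is $\sigma$-semistable of type $\tau$. We write $\E_\pi$ for the morphism given by a path $\pi$.

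\begin{lemma}\label{L:vertex}
Let $i\in Q_0$.
\begin{enumerate}
\item Every nonzero subsheaf $F\subset\E_i$ satisfies $\mu^{L_j}_{\min}(F)\leq C_0$ for some $j$.
\item Every nonzero pure quotient $G$ of $\E_i$ satisfies $\mu^{L_j}_{\max}(G)\geq -C_0$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\F\subset\E$ be the quiver subsheaf generated by $F$. Each $\F_k$ is a pure quotient of a finite sum of copies of $F$. If the assertion failed, we would have $\mu^{L_j}(\F_k)>C_0$ for all $j$ and all $k$ with $\F_k\neq0$. Then $\mu^\sigma(\F)>C_0$, a contradiction.

(2) Let $\K_k\subset\E_k$ be the common kernel of the compositions $\E_k\xrightarrow{\E_\pi}\E_i\to G$, where $\pi$ runs through the paths from $k$ to $i$. The $\K_k$ form a proper quiver subsheaf $\K$. As $\Hom(\E_k,G)$ has finite dimension, $\E_k/\K_k$ embeds into a finite sum of copies of $G$. If the assertion failed, the pure quotient $\E/\K$ would have slope less than $-C_0$.
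\end{proof}

For $J\subset Q_0$, let $\E|_J$ be the restriction of $\E$ to the full subquiver on $J$. Let $\partial J$ be the set of vertices outside $J$ which are heads of arrows starting in $J$. The strongly connected components of $Q$ can be ordered so that for each component $J$ the set $\partial J$ lies in the union of the earlier ones. We use this order for inductions.

\begin{lemma}\label{L:restriction}
Every nonzero quiver subsheaf $\F\subset\E|_J$ satisfies
$$\mu^\sigma(\F)\leq\max\big(\{C_0\}\cup\{\mu^{L_j}_{\max}(\E_k)\mid k\in\partial J,\ \E_k\neq 0,\ 1\leq j\leq N\}\big).$$
\end{lemma}

\begin{proof}
For $i\in J$, let $\K_i\subset\F_i$ be the common kernel of the $\E_\pi$, where $\pi$ runs through the paths which start at $i$ and stay in $J$ until their last arrow leaves $J$. Extended by zero, $\K$ is a quiver subsheaf of $\E$. It is therefore zero or of slope at most $C_0$. Each $\F_i/\K_i$ embeds into a finite sum of sheaves $\E_k$ with $k\in\partial J$. So the bound holds for $\K$ and $\F/\K$ whenever they are nonzero, and hence for $\F$.
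\end{proof}

\begin{proposition}\label{P:easy}
If $N=1$, then assertion (i) of Theorem \ref{T:main} holds. If $s(Q)=1$, it holds with $\sigma$ ranging over the elementary parameters.
\end{proposition}

\begin{proof}
If $N=1$, apply Lemma \ref{L:vertex}(1) to the maximal destabilizing subsheaf of $\E_i$, and use Theorem \ref{T:standard}(2).

Let $s(Q)=1$. By induction we may assume that the $\E_k$ with $k\in\partial\{i\}$ are bounded. Let $\sigma_{ij}$ be the nonzero entry of $\sigma_i$. The maximal $L_j$-destabilizing subsheaf of $\E_i$ is preserved by all endomorphisms, so it is a quiver subsheaf of $\E|_{\{i\}}$. Lemma \ref{L:restriction} bounds its slope. There are only finitely many $j$, so Theorem \ref{T:standard}(2) applies again.
\end{proof}

\section{Boundedness in dimension at most two}

We show that Lemma \ref{L:vertex} controls the cohomology of $\E_i$ in degrees $0$ and $d$, and that this suffices for $d\leq 2$.

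\begin{lemma}\label{L:cohomology}
Fix an ample $L$, a line bundle $M$ and constants $r,C$. Let $G$ be a pure sheaf which is slope semistable for $L$ and satisfies $\alpha^L_d(G)\leq r$. Then $h^0(G\otimes M)$ is bounded if $\mu^L(G)\leq C$, and $h^d(G\otimes M)$ is bounded if $\mu^L(G)\geq -C$.
\end{lemma}

\begin{proof}
Replacing $L$ by a power, we may assume that it defines an embedding $X\subset\P^e$. Choose $t$ such that both $L^t\otimes M^{\pm1}$ are globally generated. General sections give injections $G\otimes L^{-t}\to G\otimes M\to G\otimes L^t$ whose cokernels have dimension less than $d$. Hence
$$h^0(G\otimes M)\leq h^0(G\otimes L^t),\qquad h^d(G\otimes M)\leq h^d(G\otimes L^{-t}).$$
By Serre duality, the last number equals $h^0(G^D\otimes L^t)$, where $G^D=\mathcal{E}xt^{e-d}_{\P^e}(G,\omega_{\P^e})$. Modulo sheaves of dimension at most $d-2$, the functor $G\mapsto G^D$ is an exact duality on pure sheaves (cf.\ \cite{HL}, Section 1.1). It preserves $\alpha^L_d$ and changes the sign of $\alpha^L_{d-1}$. So $G^D$ is pure and slope semistable of slope $-\mu^L(G)$. Both claims now follow from Theorem \ref{T:standard}(1).
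\end{proof}

\begin{lemma}\label{L:beilinson}
A family of coherent sheaves $G$ on $\P^e$ is bounded if the numbers $h^q(G(-t))$, $0\leq q,t\leq e$, are bounded.
\end{lemma}

\begin{proof}
By Beilinson's theorem (\cite{B}; \cite{EFS}, Theorem 6.1), $G$ is the cohomology in degree zero of a complex whose term in degree $p$ is $\bigoplus_{t=0}^eH^{p+t}(G(-t))\otimes\Omega^t(t)$. There are finitely many possibilities for these terms. For each of them, the complexes are parametrized by a scheme of finite type.
\end{proof}

\begin{theorem}\label{T:dim2}
If $d\leq 2$, then assertion (i) of Theorem \ref{T:main} holds.
\end{theorem}

\begin{proof}
Let $\E$ be $\sigma$-semistable of type $\tau$ for some $\sigma$. By Lemma \ref{L:vertex}(1), every nonzero subsheaf of $\E_i$ has a nonzero pure quotient which, for some $j$, is slope semistable for $L_j$ of slope at most $C_0$. Apply this to $\E_i$, then to the kernel, and so on. We obtain a filtration of $\E_i$ with at most $\alpha_d^{L_1}(\E_i)$ factors of this kind. By Lemma \ref{L:cohomology}, $h^0(\E_i\otimes M)$ is bounded for each fixed line bundle $M$, independently of $\E$ and $\sigma$.

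Dually, Lemma \ref{L:vertex}(2) gives a filtration of $\E_i$ each of whose factors is slope semistable of slope at least $-C_0$ for some $L_j$. So $h^d(\E_i\otimes M)$ is bounded as well. At most one other cohomology group can be nonzero, and $\chi(\E_i\otimes M)$ is determined by $\tau$. Thus all $h^q(\E_i\otimes M)$ are bounded. We conclude by Lemma \ref{L:beilinson}, applied to a projective embedding of $X$.
\end{proof}

\section{Boundedness on threefolds}

In this section $d=n=3$. Divisor classes $D$ lie in the real N\'eron--Severi space $N^1(X)_\R$, and curve classes lie in its dual. Let $\Gamma$ be the convex hull of $L_1^2,\ldots,L_N^2$.

\subsection{Hodge index inequalities}

A \emph{Hodge pair} $(\gamma,A)$ consists of a curve class $\gamma$ which is positive on ample classes and an ample divisor $A$, such that $AD^2<0$ whenever $\gamma D=0$ and $D\neq0$. By the Hodge index theorem, $(AB,A)$ is a Hodge pair for all ample $A$ and $B$.

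\begin{lemma}\label{L:hodge}
If $(\gamma,A)$ is a Hodge pair and $B$ is ample, then
$$\tfrac12(\gamma B)\,AD^2<(\gamma D)(ABD)\qquad\text{for all }D\neq0 .$$
\end{lemma}

\begin{proof}
The class $D'=(\gamma B)D-(\gamma D)B$ satisfies $\gamma D'=0$ and
$$(\gamma B)\big(2(\gamma D)(ABD)-(\gamma B)AD^2\big)=(\gamma D)^2AB^2-AD'^2 .$$
The right hand side is positive, because $\gamma D$ and $D'$ do not both vanish.
\end{proof}

\begin{definition}
A tuple $(\gamma_i)_{i\in J}$ of curve classes is \emph{admissible} if there are ample divisors $A,B$ and classes $H_i\in\R_{\geq0}A+\R_{\geq0}B$ such that
\begin{equation}\label{E:admissible}
H_iD^2<(\gamma_iD)(ABD)\qquad\text{for all }i\in J\text{ and }D\neq0 .
\end{equation}
\end{definition}

What matters here is that the class $AB$ does not depend on $i$.

\begin{lemma}\label{L:admissible}
If $|J|\leq 2$ or $N\leq2$, then every tuple in $\Gamma^J$ is admissible.
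\end{lemma}

\begin{proof}
Let $(\gamma_1,A)$ and $(\gamma_2,B)$ be Hodge pairs. By Lemma \ref{L:hodge}, the inequalities \eqref{E:admissible} hold with $H_1=\frac12(\gamma_1B)A$ and $H_2=\frac12(\gamma_2A)B$. They then also hold for $\gamma=t\gamma_1+(1-t)\gamma_2$ and $H=tH_1+(1-t)H_2$, where $0\leq t\leq 1$. Taking the pairs $(L_1^2,L_1)$ and $(L_N^2,L_N)$ settles the case $N\leq 2$.

The same inequality shows that $HD^2$ is negative definite on $\gamma^\perp$. This remains true for a rational ample class close to $H$, so $\gamma$ belongs to a Hodge pair. By induction, every class in $\Gamma$ belongs to a Hodge pair (a fact which also underlies the threefold case in \cite{GRT}). The first paragraph now settles the case $|J|\leq2$.
\end{proof}

\subsection{A Bogomolov inequality for quiver sheaves}

Recall the Bogomolov inequality (\cite{La}, Theorem 3.2). If $A,B$ are ample and the torsion-free sheaf $G$ is slope semistable for the curve class $AB$, then
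\begin{equation}\label{E:bogomolov}
2\rk(G)\,H\ch_2(G)\leq H\,c_1(G)^2
\end{equation}
for $H=A$ and for $H=B$, and hence for all $H\in\R_{\geq0}A+\R_{\geq0}B$. We measure the instability of a torsion-free sheaf $G$ by
$$\nu_{AB}(G)=1+\max\{AB\cdot c_1(F)\mid F\subset G\}\geq1 .$$

\begin{proposition}\label{P:bogomolov}
Consider a quiver with vertex set $J$, a topological type $\tau$, and an admissible tuple with data $A,B,H_i$. There are a neighbourhood $U$ of this tuple and a constant $C$ with the following property. Let $(\gamma_i)\in U$, $0\leq w_i\leq1$ and $\delta\geq1$. Let $\E$ be a torsion-free quiver sheaf of type $\tau$ such that
$$\deg\F:=\sum_iw_i\,\gamma_i\cdot c_1(\F_i)\leq\delta$$
for all quiver subsheaves $\F\subset\E$. Then
$$\sum_iw_i\,\nu_{AB}(\E_i)^2\leq C\delta\max_i\nu_{AB}(\E_i).$$
\end{proposition}

\begin{proof}
Choose a bounded neighbourhood $U$ and $\eps>0$ such that
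$$H_iD^2\leq(\gamma_iD)(ABD)-\eps(ABD)^2$$
for all $(\gamma_i)\in U$ and all $D$. Let $\mu_1>\dots>\mu_l$ be the slopes $AB\cdot c_1/\rk$ which occur in the Harder--Narasimhan filtration of some $\E_i$ for the class $AB$. Let $\E^a_i\subset\E_i$ be the part with slopes at least $\mu_a$. These subsheaves are preserved by all morphisms, so they form quiver subsheaves $0=\E^0\subset\dots\subset\E^l=\E$. Put $\G^a=\E^a/\E^{a-1}$.

Each $\G^a_i$ is zero or semistable of slope $\mu_a$. Using \eqref{E:bogomolov} and the above inequality for $D=c_1(\G_i^a)/\rk(\G^a_i)$, we get
$$2H_i\ch_2(\G^a_i)\leq\mu_a\,\gamma_i\cdot c_1(\G^a_i)-\eps\rk(\G^a_i)\mu_a^2 .$$
Let $M_i$ be the largest $|\mu_a|$ with $\G_i^a\neq0$ (or zero if $\E_i=0$), and let $M=\max_iM_i$. Multiplying by $w_i$ and summing over $i$ and $a$ gives
\begin{align*}
\eps\sum_iw_iM_i^2+2\sum_iw_iH_i\ch_2(\E_i)&\leq\sum_a\mu_a\deg\G^a\\
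&=\sum_{a<l}(\mu_a-\mu_{a+1})\deg\E^a+\mu_l\deg\E\\
&\leq M(2\delta+|\deg\E|).
\end{align*}
The numbers $H_i\ch_2(\E_i)$ and $\deg\E$ are bounded. It remains to note that $\nu_{AB}(\E_i)\leq1+\rk(\E_i)M_i$ and $M_i\leq\nu_{AB}(\E_i)+|AB\cdot c_1(\E_i)|$.
\end{proof}

\begin{corollary}\label{C:compare}
Let $A,B,A',B'$ be ample divisors. There is a constant $C$ such that $\nu_{A'B'}(G)\leq C\nu_{AB}(G)$ for all torsion-free sheaves $G$ of a fixed topological type.
\end{corollary}

\begin{proof}
Changing one factor at a time, we may assume $A'=A$. By Lemma \ref{L:hodge}, the single class $\gamma=AB$ is admissible with the ample divisors $A,B'$. Apply Proposition \ref{P:bogomolov} to the trivial quiver, with $w=1$ and $\delta=\nu_{AB}(G)$.
\end{proof}

\begin{theorem}\label{T:dim3}
If $d=n=3$ and $\min(N,s(Q))\leq2$, then assertion (i) of Theorem \ref{T:main} holds.
\end{theorem}

\begin{proof}
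Let $\E$ be $\sigma$-semistable of type $\tau$. The letter $C$ denotes constants which are independent of $\E$ and $\sigma$. Put $R_i=\max_j\nu_{L_j^2}(\E_i)$ and $R_J=\max_{i\in J}R_i$, with $R_\emptyset=1$. We claim that
\begin{equation}\label{E:claim}
R_J\leq C\,R_{\partial J}\qquad\text{for all }J\subset Q_0\text{ with }\min(N,|J|)\leq2 .
\end{equation}
Applying this successively to the strongly connected components bounds all $R_i$. The theorem then follows from Theorem \ref{T:standard}(2).

We prove \eqref{E:claim} by induction on $|J|$, the case $J=\emptyset$ being trivial. Put $w_i=\sum_j\sigma_{ij}$. After rescaling $\sigma$, the maximum of the $w_i$ over $J$ is $w_{i_0}=1$, with $i_0\in J$. Write $\sum_j\sigma_{ij}L_j^2=w_i\bar\gamma_i$ with $\bar\gamma_i\in\Gamma$. By Lemma \ref{L:restriction} and \eqref{E:RR}, every quiver subsheaf $\F\subset\E|_J$ satisfies
$$\sum_{i\in J}w_i\,\bar\gamma_i\cdot c_1(\F_i)\leq C\,R_{\partial J}.$$
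By Lemma \ref{L:admissible}, finitely many neighbourhoods as in Proposition \ref{P:bogomolov} cover the compact set $\Gamma^J$. For the finitely many pairs $A,B$ involved, Corollary \ref{C:compare} shows that $\nu_{AB}(\E_i)$ and $R_i$ agree up to bounded factors. The proposition therefore gives
$$R_{i_0}^2\leq C\,R_{\partial J}R_J .$$
Since $\partial(J\setminus\{i_0\})\subset\partial J\cup\{i_0\}$, the induction hypothesis gives
$$R_J\leq C\max(R_{i_0},R_{\partial J}).$$
These two inequalities imply $R_{i_0}\leq CR_{\partial J}$, and then \eqref{E:claim}.
\end{proof}

\section{Construction of unbounded families}

We now reduce the existence of unbounded families to a problem about divisor classes. Let $X$ be a smooth projective toric variety of dimension $n\geq2$ and Picard rank at least two, with rational Chow ring $A^*$. The cone $\Eff^k\subset A^k_\R$ of effective classes is generated by the orbit closures of codimension $k$ (\cite{FMSS}), and we call its interior points \emph{big}. Powers of ample classes are big. Let $\psi^m$ be the ring automorphism of $A^*$ which is multiplication by $m^k$ on $A^k$.

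Fix $\Lul$ and a rational $\sigma\in\Sigma$, and put $\gamma_i=\sum_j\sigma_{ij}L_j^{n-1}$. Paths in this section have no repeated vertices. We write $i\in p$ if the path $p$ visits $i$, we identify a vertex with its trivial path, and we put $\gamma_p=\sum_{i\in p}\gamma_i$.

\begin{definition}
A divisor class $D$ is \emph{adapted} to the path $p$ if $\gamma_pD=0$ and $\gamma_qD<0$ for every nonempty proper terminal segment $q$ of $p$.
\end{definition}

Let $M_p$ be the representation of $Q$ with $\Bbbk$ at the vertices of $p$, the identity along the arrows of $p$, and zero elsewhere. Its subrepresentations correspond to the terminal segments of $p$. So $D$ is adapted to $p$ exactly if $M_p$ is stable for the weights $\gamma_iD$, in the sense of King (\cite{K}) up to sign.

\begin{proposition}\label{P:construction}
Let $\Pc$ be a set of paths containing all trivial paths. For $i\in Q_0$, let $\beta_i\in A^{\geq2}$ be a class with degree two part $\beta_{i,2}$. Assume the following.
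\begin{enumerate}
\item[(C1)] The graph on $Q_0$ which joins the two endpoints of each $p\in\Pc$ is connected.
\item[(C2)] Whenever classes $\xi_i\in A^1$ satisfy $\sum_i\gamma_i\xi_i=0$, there are $D_p\in A^1$, adapted to $p\in\Pc$, with $\xi_i=\sum_{p\ni i}D_p$ for all $i$.
\item[(C3)] There are finitely many pairs $(p_a,D_a)$, with $p_a\in\Pc$ and $D_a\in A^1$ adapted to $p_a$, such that $\frac12\sum_{a:\,i\in p_a}D_a^2-\beta_{i,2}$ is big for all $i$.
\end{enumerate}
Then there are integers $r_i>0$ and, for all sufficiently large and divisible $m$, torsion-free quiver sheaves $\E^m$ with the following properties.
\begin{enumerate}
\item $\ch(\E^m_i)=r_i+\psi^m\beta_i$ for all $i$.
\item $\mu^\sigma(\F)<\mu^\sigma(\E^m)$ for every nonzero quiver subsheaf $\F\subset\E^m$ with $\rk\F_i<r_i$ for some $i$. In particular, $\E^m$ is $\sigma$-stable.
\item For each $i$, any subsheaves $G^m\subset\E^m_i$ of rank $r_i$ form an unbounded family as $m\to\infty$.
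\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the summands.} Let $b$ be the integer of Lemma \ref{L:filling}. We first enlarge and perturb the family in (C3) to a family $(p_a,D_a)_{a\in\Lambda}$ which still satisfies (C3) and has the following further properties, where $\Lambda(i)=\{a\mid i\in p_a\}$.
\begin{itemize}
\item $\sum_{a\in\Lambda(i)}D_a=0$ for all $i$.
\item Each set $\Lambda_p=\{a\mid p_a=p\}$, $p\in\Pc$, has at least $n+1+b$ elements.
\item The classes $D_a$ are nonzero and pairwise distinct.
\end{itemize}
For this, apply (C2) to $\xi_i=-\sum_{a:\,i\in p_a}D_a$, and add $k$ copies of each pair $(p,D_p/k)$. The sums of squares change by $O(1/k)$, so for large $k$ we obtain (C3) and the first two properties. The classes adapted to $p$ form an open subset of the nonzero rational vector space $\gamma_p^\perp$. Hence a small general perturbation which preserves each $\sum_{a\in\Lambda_p}D_a$ gives the third property. Put $r_i=|\Lambda(i)|$.

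In each $\Lambda_p$ we choose one \emph{linking} index $a(p)$, $n$ \emph{generating} indices and $b$ \emph{filling} indices, all different.

\emph{Step 2: the gluing pattern.} Define morphisms $f_{a,p}:M_{p_a}\to M_p$ as follows. If $p_a=p$, take the identity. For each nontrivial $p\in\Pc$, running from $i$ to $j$, let $f_{a(p),i}:M_p\to M_i$ be the projection and let $f_{a(j),p}:M_j\to M_p$ be the inclusion. All other $f_{a,p}$ are zero. For $i\in p$, let $\Lambda_{p,i}\supset\Lambda_p$ be the set of $a$ for which $f_{a,p}$ is nonzero at the vertex $i$. By (C1), every nonempty proper subset $S\subset\Lambda$ meets some $\Lambda_{p,i}$ without containing it.

Fix a very ample divisor $W$, and put
$$\delta(S)=\sum_{(p,i):\,\Lambda_{p,i}\cap S\neq\emptyset}\gamma_iW,\qquad
y_a=\sum_{(p,i):\,a\in\Lambda_{p,i}}\frac{\gamma_iW}{|\Lambda_{p,i}|}>0 .$$
Then
\begin{equation}\label{E:strict}
\sum_{a\in S}y_a<\delta(S)\qquad\text{for }\emptyset\neq S\subsetneq\Lambda .
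\end{equation}
Moreover $\sum_{a\in\Lambda}y_a=\sum_in_i\gamma_iW$, where $n_i$ is the number of paths in $\Pc$ which visit $i$. There are classes $B_a\in A^1$ with
\begin{equation}\label{E:B}
\gamma_{p_a}B_a=y_a\quad\text{for all }a,\qquad\sum_{a\in\Lambda(i)}B_a=n_iW\quad\text{for all }i .
\end{equation}
Indeed, take any solution of the first set of equations. The errors $\xi_i=n_iW-\sum_{a\in\Lambda(i)}B_a$ satisfy $\sum_i\gamma_i\xi_i=0$, and we remove them by adding the classes $D_p$ given by (C2) to the $B_{a(p)}$.

\emph{Step 3: the constants.} Fix a divisor $A$ such that all $A-D_a$ are ample. For rational $\eps>0$ put $D_a'=D_a+\eps B_a$ and
$$u_i=\sum_{a\in\Lambda(i)}e^{D'_a}-n_ie^A(1-e^{-\eps W})-r_i-\beta_i .$$
By \eqref{E:B} we have $u_i\in A^{\geq2}$, and its degree two part is $\frac12\sum_{a\in\Lambda(i)}D_a^2-\beta_{i,2}+O(\eps)$. On the cone $\Eff^1$, each $\gamma_i$ is bounded below by a positive multiple of a norm. We can therefore choose first $c>0$ and then $\eps>0$ so small that the following assertions hold.
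\begin{enumerate}[(a)]
\item $\eps\sum_ay_a\leq c$, and $\gamma_qD_a'\leq-2c$ for every nonempty proper terminal segment $q$ of $p_a$.
\item If $Z,Z'\in\Eff^1$ and $Z-Z'=D_a'-D'_{a'}$ with $a\neq a'$, then $\gamma_i(Z+Z')\geq4c$ for all $i$.
\item All $A-D_a'$ are ample, and no $D_a'$ lies in $\Eff^1$.
\item The degree two part of each $u_i$ is big.
\end{enumerate}
For the second half of (c), note that $D_a\neq0$ and $\gamma_{p_a}D_a=0$. By (d) and Lemma \ref{L:filling}, we can write $u_i=\sum_ae^{D'_a}z_a$, where $a$ runs through the filling indices of the trivial path $i$, and where for divisible $m$ we have $\psi^mz_a=\ch(\Oc_{Y_a})$ for a subscheme $Y_a=Y_a(m)$ of codimension at least two.

\emph{Step 4: the quiver sheaves.} Let $m$ be sufficiently large and divisible. Choose distinct prime divisors $W_p\in|W|$ for $p\in\Pc$, and put
$$\V^a=M_{p_a}\otimes\Oc_X(mD'_a),\qquad\V=\bigoplus_{a\in\Lambda}\V^a,\qquad\T=\bigoplus_{p\in\Pc}M_p\otimes\Oc_{m\eps W_p}(mA).$$
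Let $\varphi:\V\to\T$ have the components $f_{a,p}\otimes s_{a}$, where $s_a$ is a general section of the very ample line bundle $\Oc_X(mA-mD'_a)$. Let $\V'\subset\V$ be obtained by multiplying $\V^a$ with the ideal sheaf of $Y_a$, for all filling indices $a$ of trivial paths. We define
$$\E^m=\V'\cap\ker\varphi .$$
The summands given by the $n$ generating indices of $p$ map only to the $p$-th summand of $\T$. They map onto it, because $n$ general sections have no common zero on $W_p$. So $\V'\to\T$ is surjective, and
$$\ch(\E^m_i)=\psi^m\Big(u_i+r_i+\beta_i-\sum_ae^{D'_a}z_a\Big)=r_i+\psi^m\beta_i .$$
This proves (1).

A subsheaf $G^m\subset\E_i^m$ of rank $r_i$ maps nontrivially to $\Oc_X(mD'_a)$ for each $a\in\Lambda(i)$. If infinitely many $G^m$ formed a bounded family, then the $G^m(tW)$ would be globally generated for a fixed $t$, and the classes $mD'_a+tW$ would be effective. This contradicts (c), and proves (3).

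\emph{Step 5: subsheaves of large degree.} Put $\deg\F=\sum_i\gamma_i\cdot c_1(\F_i)$, and $\V^S=\bigoplus_{a\in S}\V^a$ for $S\subset\Lambda$. We claim that a quiver subsheaf $\F\subset\V$ with $\deg\F>-cm$ agrees with some $\V^S$ at the generic point of $X$.

A total order on $\Lambda$ gives an increasing filtration of $\V$ with factors $\V^a$. It induces a filtration of $\F$ with factors $\F^a\subset\V^a$. The vertices at which $\F^a$ is nonzero form a terminal segment $q_a$ of $p_a$, possibly empty. With $S_i=\{a\mid i\in q_a\}$ we have
$$c_1(\F_i)=m\sum_{a\in S_i}D'_a-Z_i,\qquad\deg\F=m\sum_a\gamma_{q_a}D'_a-\sum_i\gamma_iZ_i$$
for effective divisors $Z_i$. If $q_a=p_a$, then $\gamma_{q_a}D'_a=\eps y_a$. So (a) shows that each $q_a$ is empty or equal to $p_a$, and that $\gamma_iZ_i<2cm$ for all $i$. In particular $S_i=S\cap\Lambda(i)$, where $S=\{a\mid q_a=p_a\}$.

Call a subset of $\Lambda(i)$ a \emph{base} if the generic fibre of $\F_i$ projects isomorphically onto the sum of the corresponding summands. Then $S_i$ is a base. Every base arises in this way from some total order, namely from one in which its elements come last. If the generic fibre of $\F_i$ were not a sum of summands, there would be two bases which differ by exchanging one element $a$ for another element $a'$. The corresponding divisors would satisfy $Z_i-Z_i'=m(D'_a-D'_{a'})$ and $\gamma_i(Z_i+Z'_i)<4cm$, contrary to (b). This proves the claim.

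\emph{Step 6: stability.} Let $\F\subset\E^m$ be as in (2), and suppose that $\deg\F>-cm$. By Step 5, $\F$ has full rank in $\V^S\cap\ker\varphi$ for some $\emptyset\neq S\subsetneq\Lambda$. If $S$ meets $\Lambda_{p,i}$, then $\V^S_i\to\T_i$ is surjective at the generic point of $W_p$. Therefore
$$\deg\F\leq\deg\V^S-m\eps\,\delta(S)=m\eps\Big(\sum_{a\in S}y_a-\delta(S)\Big).$$
By \eqref{E:strict}, there is a constant $c'>0$, independent of $m$, such that $\deg\F\leq-c'm$ for all $\F$ as in (2). By \eqref{E:RR}, the slopes $\mu^\sigma(\F)$ tend to $-\infty$ uniformly as $m\to\infty$, whereas $\mu^\sigma(\E^m)$ does not depend on $m$. This proves the inequality in (2). A proper quiver subsheaf of full rank has the same $\alpha_n^\sigma$ and a smaller $P^\sigma$ than $\E^m$, so $\E^m$ is stable.
\end{proof}

\begin{remark}\label{R:open}
Bigness and the inequalities in the definition of adapted classes are open conditions, and the hyperplane $\gamma_p^\perp$ depends continuously on $\gamma_p\neq0$. Suppose that (C3) holds for nef classes $L_j$ and real classes $D_a$, with all $\gamma_p\neq0$. Then it holds for all nearby rational ample classes $L_j$ and all nearby rational $\sigma$, with rational $D_a$ close to the given ones. Multiplying all $L_j$ by a common positive integer does not affect the conditions. So we may compute with nef divisors.
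\end{remark}

\section{Failure of boundedness}

We apply Proposition \ref{P:construction} to three examples and deduce the negative part of Theorem \ref{T:main}. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, with coordinate functions $x_1,\ldots,x_n$.

\subsection{Three vertices on a threefold}

\begin{proposition}\label{P:three}
Let $Q$ be the oriented triangle $1\to2\to3\to1$ or the quiver $1\rightleftarrows2\rightleftarrows3$. There are a smooth projective toric threefold, three ample line bundles on it, a rational $\sigma$, and an unbounded family of $\sigma$-stable torsion-free quiver sheaves with fixed ranks and vanishing Chern classes. One can take $\sigma$ to be positive, or to be elementary.
\end{proposition}

\begin{proof}
Read indices modulo three, and put $R=13$. The triangles
$$P_j=\conv(0,\ e_{j+1},\ Re_{j+1}+e_{j+2})\subset\{x_j=0\}$$
satisfy the hypotheses of Lemma \ref{L:toric}. Let $X$ and the nef divisors $L_j$ be given by that lemma. Then
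$$L_j^3=0,\qquad L_j^2L_{j+1}=1,\qquad L_j^2L_{j-1}=R .$$
The number $v=L_1L_2L_3$ is the mixed volume of the three triangles. Each $P_j$ lies in the rectangle $[0,Re_{j+1}]+[0,e_{j+2}]$, so $v\leq R^3+1$.

Let $\sigma=\mathrm{diag}(R,1,R)$, so that $(\gamma_1,\gamma_2,\gamma_3)=(RL_1^2,L_2^2,RL_3^2)$. Put
$$D_a=t_aL_{a+1}-L_a,\qquad(t_1,t_2,t_3)=\Big(1,\ R^2,\ \frac{R^2+1}{2R}\Big).$$
We compute
\begin{gather*}
(\gamma_1D_1,\gamma_2D_1)=(13,-13),\qquad(\gamma_2D_2,\gamma_3D_2)=(169,-169),\\
(\gamma_1D_3,\gamma_2D_3,\gamma_3D_3)=(-169,84,85).
\end{gather*}
So $D_1$ is adapted to $p_1=(1\to2)$ and $D_2$ is adapted to $p_2=(2\to3)$. The class $D_3$ is adapted to both $2\to3\to1$ and $3\to2\to1$. Let $p_3$ be the one of these two paths which exists in $Q$. Let $\Pc$ consist of $p_1,p_2,p_3$ and the trivial paths, and let all $\beta_i$ be zero. Condition (C1) is clear.

For (C3), we have
$$L_aD_a^2=Rt_a^2-2t_a,\qquad L_{a+1}D_a^2=1-2Rt_a,\qquad L_{a+2}D_a^2=t_a^2-2vt_a+R .$$
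Put $(\lambda_1,\lambda_2,\lambda_3)=(3/t_1,3/t_2,1/t_3)$ and $\zeta_i=\sum_{a:\,i\in p_a}\lambda_aD_a^2$. Then
\begin{align*}
L_1\zeta_1&>3(R-2)-2R=7,\\
L_2\zeta_2&>-6R+3(R^3-2)-2v\geq R^3-6R-8>0,\\
L_3\zeta_3&>-6R+Rt_3-2=5 .
\end{align*}
The nef cone of $X$ is polyhedral. By Lemma \ref{L:toric}, $L_i^2$ is positive on all its extremal rays except the one spanned by $L_i$. Hence, for $\lambda\gg0$, the class $\zeta_i+\lambda L_i^2$ is positive on all nonzero nef classes, that is, it is big. The class $L_i$ is adapted to the trivial path $i$. So (C3) holds with the real pairs $(p_a,\sqrt{\lambda_a}D_a)$ and $(i,\sqrt\lambda L_i)$.

We now pass to ample line bundles as in Remark \ref{R:open}, either keeping $\sigma$ or making it positive. It remains to check (C2) for the perturbed data. Let $\theta_a\in\Q^3$ have the entries $\gamma_iD_a$ for $i\in p_a$, and zero otherwise. Then $\theta_1$ and $\theta_2$ are positive multiples of $(1,-1,0)$ and $(0,1,-1)$, and $\theta_3$ is a combination of these two vectors with negative coefficients. So, if $\sum_i\gamma_i\xi_i=0$, we can write $(\gamma_i\xi_i)_i=\sum_ac_a\theta_a$ with rational $c_a>0$. Put $D_{p_a}=c_aD_a$. The remainder $\xi_i-\sum_{a:\,i\in p_a}D_{p_a}$ lies in $\gamma_i^\perp$, so it is adapted to the trivial path $i$. Thus Proposition \ref{P:construction} applies.
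\end{proof}

\subsection{The trivial quiver}

For the trivial quiver, conditions (C1) and (C2) hold automatically. In this subsection $N=2$ and $\sigma=(1,1)$.

\begin{proposition}\label{P:four}
For every $n\geq4$ there are a smooth projective toric $n$-fold, two ample line bundles on it, and an unbounded family of $\sigma$-stable torsion-free sheaves with fixed rank and vanishing Chern classes.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:toric} to
$$P_1=\conv(0,e_2,e_3,\ldots,e_n),\qquad P_2=\conv(0,e_1,-e_3,\ldots,-e_n),$$
and put $\gamma=L_1^{n-1}+L_2^{n-1}$. The divisors $X_1,X_2\cong\P^{n-1}$ of that lemma satisfy $\gamma X_1=\gamma X_2=1$. By Remark \ref{R:open}, it suffices to show that some sum of squares of real classes in $\gamma^\perp$ is big. Suppose that this is not so. By separation of convex cones, there is a nonzero linear form $\ell$ on $A^2_\R$ which is nonnegative on $\Eff^2$ and satisfies $\ell(D^2)\leq0$ for all $D\in\gamma^\perp$.

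Let $\Delta=\conv(0,e_3,\ldots,e_n)$ and $A_\pm=\sum_vh_{\pm\Delta}(v)X_v$, in the notation of Appendix \ref{S:appendix}. The coefficients at $v=\pm x_1,\pm x_2$ vanish, so $A_\pm\in\gamma^\perp$. The vertices of $\pm\Delta$ give members of $|A_\pm|$ without a common component, so $A_\pm^2$ is effective. Hence $\ell(A_\pm^2)=0$. An isotropic vector of a semidefinite form lies in its kernel, and $X_1-X_2\in\gamma^\perp$. Therefore
\begin{equation}\label{E:kernel}
\ell(A_\pm X_1)=\ell(A_\pm X_2).
\end{equation}
The degree of $A_\pm$ on $X_j$ is the sum of the values of $h_{\pm\Delta}$ on the primitive outer normals of $P_j$. For $P_1$ these normals are $-x_2,\ldots,-x_n$ and $x_2+\dots+x_n$. For $P_2$ they are $-x_1,x_3,\ldots,x_n$ and $x_1-x_3-\dots-x_n$. So $A_+$ has the degrees $(1,n-2)$ on $(X_1,X_2)$, and $A_-$ has the degrees $(n-2,1)$.

Let $\ell_j$ be the value of $\ell$ on a hyperplane in $X_j$. Then \eqref{E:kernel} reads $\ell_1=(n-2)\ell_2$ and $(n-2)\ell_1=\ell_2$. As $n\geq4$, we get $\ell_1=0$, so that $\ell(X_1D)=0$ for every divisor $D$. For an ample $H$, the class $D=H-(\gamma H)X_1$ lies in $\gamma^\perp$. It satisfies $\ell(D^2)=\ell(H^2)>0$, because $H^2$ is big. This is a contradiction.
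\end{proof}

\begin{proposition}\label{P:pure}
There are two ample line bundles on $\P^2\times\P^2$ and an unbounded family of $\sigma$-semistable pure sheaves of dimension three with a fixed topological type.
\end{proposition}

\begin{proof}
Let $h_1,h_2$ be the two hyperplane classes, let $\iota$ be the involution which exchanges the factors, and let $Y=\P^2\times\P^1$ be a member of $|h_2|$. Take $L_1=kh_1+h_2$ and $L_2=h_1+kh_2$. As $k\to\infty$, the class $k^{-2}(L_1^2+L_2^2)|_Y$ tends to $h_1^2$, which is orthogonal to $D=h_1$. On $Y$, put $\beta_2=\frac14(h_1^2-h_1h_2)$ and $\beta=\beta_2+[\mathrm{pt}]$. The class $\frac12D^2-\beta_2=\frac14(h_1^2+h_1h_2)$ is big. So, for a fixed large $k$, Proposition \ref{P:construction} gives slope stable sheaves $E^m$ on $Y$ with
$$\ch(E^m)=r+m^2\beta_2+m^3[\mathrm{pt}].$$
For large $m$ we have $\chi(E^m)\geq r$. Choose a subsheaf $G^m\subset E^m$ of finite colength with $\chi(G^m)=r$. The $G^m$ are stable and unbounded, and their topological type on $Y$ is $r\td(Y)+m^2\beta_2$.

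Regard $G^m$ as a sheaf on $\P^2\times\P^2$. Since $\iota$ exchanges $L_1$ and $L_2$, the sheaf $\iota^*G^m$ is stable with the same polynomial $P^\sigma$. Hence $G^m\oplus\iota^*G^m$ is semistable. The topological type commutes with push-forward, and $\iota$ changes the sign of the push-forward of $\beta_2$. So the type of $G^m\oplus\iota^*G^m$ does not depend on $m$.
\end{proof}

\subsection{Arbitrary quivers}

\begin{theorem}\label{T:negative}
Suppose that condition (iii) of Theorem \ref{T:main} fails. Then assertion (ii) fails. If moreover $s(Q)\geq2$, then (ii) also fails for rational elementary $\sigma$.
\end{theorem}

\begin{proof}
An example with $N$ line bundles gives one for every larger $N$: repeat a line bundle, and either split its column of $\sigma$ or add zero columns. There are two cases.

\emph{Case 1: $N\geq2$, $d\geq3$ and $n\geq4$.} Take the sheaves of Proposition \ref{P:pure} if $d=3$, and those of Proposition \ref{P:four} on a $d$-fold if $d\geq4$. Embed the ambient variety $X$ as a fibre of $X\times\P^{n-\dim X}$, polarized by the $L_j\boxtimes\Oc(1)$. This gives an unbounded family of semistable sheaves $G$ of dimension $d$ and fixed type on an $n$-fold. Place $G$ at every vertex of $Q$, with zero arrows and $\sigma_i=(1,1)$. The resulting quiver sheaves are semistable.

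If $s(Q)\geq2$, choose an oriented cycle through $l\geq2$ distinct vertices. Place $G$ at these vertices and identities along the cycle, and extend by zero. Give one vertex of the cycle the row $(1,0)$, and all other vertices of $Q$ the row $(0,1/(l-1))$. Quiver subsheaves correspond to subsheaves of $G$ with the same polynomial, so these quiver sheaves are semistable.

\emph{Case 2: $d=n=3$, $N\geq3$ and $s(Q)\geq3$.} Consider a strongly connected component with at least three vertices. If it contains no oriented cycle through three or more distinct vertices, then each of its arrows has an opposite arrow, and so it contains $1\rightleftarrows2\rightleftarrows3$. This quiver is covered by Proposition \ref{P:three}.

An oriented cycle of length $k+2$ arises from the triangle by replacing the vertex $3$ with a chain $3_1\to\dots\to3_k$. Let $\E$ be as in Proposition \ref{P:three}. Put $\E_3$ with the row $\sigma_3/k$ at each $3_t$, and put identities along the chain. For a quiver subsheaf $\F$ of the result, each triple $(\F_1,\F_2,\F_{3_t})$ is a quiver subsheaf of $\E$, and $P^\sigma_\F$ is the average of their polynomials. So semistability is preserved.

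Thus $Q$ has a subquiver carrying an unbounded semistable family with $\ch(\E_i)=r_i$, for a positive and also for an elementary parameter. Extension by zero finishes the proof. In the positive case we can also avoid zero sheaves. Put $\Oc_X$ with the row $\sum_ir_i\sigma_i$ at each remaining vertex. This adds direct summands which have the same polynomial as $\E$.
\end{proof}

Theorems \ref{T:main} and \ref{T:elementary} now follow from Proposition \ref{P:easy} and Theorems \ref{T:dim2}, \ref{T:dim3} and \ref{T:negative}, since (i) trivially implies (ii).

\section{Moduli spaces and variation of stability conditions}\label{S:moduli}

In this section we prove Theorem \ref{T:moduli}. We fix $X$, $\Lul$ and $\tau$.

\subsection{Walls and chambers}

The walls in the next result are those of \cite{MS}, Section 7.1. The new point is that finitely many of them suffice on all of $\Sigma$, although the ratios between the rows of $\sigma$ are unbounded there.

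\begin{proposition}\label{P:walls}
Suppose that the family $\mathcal B$ of quiver sheaves of type $\tau$ which are semistable for some $\sigma\in\Sigma$ is bounded. Then there are finitely many rational quadratic forms on $\R^{Q_0\times N}$ whose signs at $\sigma\in\Sigma$ determine the sets of $\sigma$-semistable and of $\sigma$-stable quiver sheaves of type $\tau$.
\end{proposition}

\begin{proof}
For $d=0$ stability does not depend on $\sigma$, so let $d\geq1$. Let $\E\in\mathcal B$, $\sigma\in\Sigma$ and $w_i=\sum_j\sigma_{ij}$. For $\F\subset\E$ write
$$\theta(\F):=\alpha^\sigma_{d-1}(\F)-\mu^\sigma(\E)\alpha_d^\sigma(\F)=\sum_iw_i\theta_i(\F_i),$$
where $\theta_i=\sum_j(\sigma_{ij}/w_i)\big(\alpha^{L_j}_{d-1}-\mu^\sigma(\E)\alpha_d^{L_j}\big)$. The function $\theta_i$ is bounded above on the subsheaves of $\E_i$, uniformly in $\E$ and $\sigma$. By Theorem \ref{T:standard}(3), saturated subsheaves on which $\theta_i$ is bounded below form a bounded family, again uniformly. The saturation of a quiver subsheaf is a quiver subsheaf, and saturating does not decrease $\theta$. So for fixed $\E$ and $\sigma$ the function $\theta$ attains its maximum. Call a saturated $\F$ \emph{extremal} if it attains this maximum.

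We claim that the extremal $\F$, for all $\E$ and $\sigma$ together, form a bounded family. There are finitely many orders on $Q_0$, so we may number the vertices and assume $w_1\geq w_2\geq\cdots$. Suppose that $\F_1,\ldots,\F_{k-1}$ are known to be bounded, and let $\F'\subset\F$ be the quiver subsheaf which they generate. Each $\F'_i$ is a pure quotient of a sum of copies of these sheaves, so $\theta_i(\F'_i)$ is bounded below. As $\F'_i=\F_i$ for $i<k$, the inequality $\theta(\F)\geq\theta(\F')$ gives
$$\theta_k(\F_k)\geq\theta_k(\F'_k)-\sum_{i>k}\frac{w_i}{w_k}\big(\theta_i(\F_i)-\theta_i(\F'_i)\big).$$
The right hand side is uniformly bounded below. So $\F_k$ is bounded, and the claim follows by induction.

Semistability and stability can be tested on extremal subsheaves. Indeed, if the maximum of $\theta$ is positive, any extremal $\F$ destabilizes $\E$. If it is zero, every saturated $\F$ with $p^\sigma_\F\geq p^\sigma_\E$ is extremal. So it suffices to test the subsheaves whose topological type lies in a finite set independent of $\sigma$. For these, the comparison of $p^\sigma_\F$ with $p^\sigma_\E$ is decided by the signs of the finitely many quadratic forms $\alpha^\sigma_e(\F)\alpha^\sigma_d(\E)-\alpha^\sigma_e(\E)\alpha^\sigma_d(\F)$.
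\end{proof}

\subsection{Existence of the moduli spaces}

We recall the precise form of the main theorem of \cite{MS} (Theorem 5.4, Corollary 5.5 and Theorem 6.1 there). Let $\sigma$ be positive, and suppose that the $\sigma$-semistable quiver sheaves of type $\tau$ are bounded. Then, for any set of relations, the functor of flat families of such quiver sheaves satisfying the relations is corepresented by a quasi-projective scheme $M^\sigma$, whose closed points correspond to $S$-equivalence classes. This scheme is projective if $Q$ has no oriented cycles and $\sigma$ is rational.

\begin{proof}[Proof of Theorem \ref{T:moduli}]
Under (iii), this result applies to every positive $\sigma$ by Theorem \ref{T:main}. Semistability is open in flat families (\cite{MS}, Section 2.3), so the moduli functor is determined by the set of semistable quiver sheaves. By Proposition \ref{P:walls}, only finitely many functors occur, and hence only finitely many schemes $M^\sigma$.

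For the last assertion it suffices, by Theorem \ref{T:negative}, to show that over an uncountable field the existence of a coarse moduli space $M$ of finite type implies boundedness. For each $t$, the semistable quiver sheaves of type $\tau$ with $t$-regular components are the members of a flat family over a scheme of finite type. Their images form an increasing sequence of constructible subsets $M_t\subset M$ which covers $M(\Bbbk)$. As $\Bbbk$ is uncountable, noetherian induction shows that $M=M_t$ for some $t$.

So every semistable $\E$ is $S$-equivalent to a $t$-regular $\E'$. The terms of a Jordan--H\"older filtration of $\E'$ are saturated and satisfy $\theta=0$, so they are bounded as in the first paragraph of the previous proof. The Jordan--H\"older factors are therefore $t'$-regular for a fixed $t'$. Being an iterated extension of them, $\E$ is $t'$-regular as well.
\end{proof}

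\appendix

\section{Two lemmas on toric varieties}\label{S:appendix}

Our reference for toric geometry is \cite{CLS}. Fans live in the space of linear forms on $\R^n$, and we use outer normal fans. We write $X_v$ for the invariant prime divisor of the ray with primitive generator $v$, and $h_P(v)=\max_Pv$ for the support function of a lattice polytope $P$. If the fan of $X$ refines the normal fan of $P$, then $\sum_vh_P(v)X_v$ is the nef divisor associated with $P$.

\begin{lemma}\label{L:toric}
Let $n\geq 3$ and $N\leq n$. For $1\leq j\leq N$, let $P_j\subset\{x_j=0\}\subset\R^n$ be a unimodular lattice simplex of dimension $n-1$. Assume that $x_j$ attains its maximum on $P_l$ at a single vertex, for all distinct $j,l\leq N$. Then there is a smooth projective toric $n$-fold $X$ whose fan refines the normal fans of all $P_j$, such that the fan of the divisor $X_j:=X_{x_j}$ is the normal fan of $P_j$ in its hyperplane. In particular, $X_j\cong\P^{n-1}$. The nef divisors $L_j$ associated with the $P_j$ have the following properties.
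\begin{enumerate}
\item $L_j^{n-1}\cdot\sum_va_vX_v=a_{x_j}+a_{-x_j}$. For a nef divisor, this is the width of its polytope in the direction $x_j$.
\item A nef class $D$ with $L_j^{n-1}D=0$ is a multiple of $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the normal fan of $P=\conv(0,e_1,\ldots,e_n)+P_1+\dots+P_N$. The face of $P$ on which $x_j$ is maximal is a translate of $P_j$. So $x_j$ spans a ray whose star, taken modulo $x_j$, is the normal fan of $P_j$. No cone contains two of the forms $x_1,\ldots,x_N$, because they lie in the interiors of different maximal cones of the normal fan of $\conv(0,e_1,\ldots,e_n)$.

Fix $j$. Exactly $n$ two-dimensional cones contain $x_j$. In the relative interior of the $k$-th of them, choose a lattice point $v_k$ which is primitive modulo $x_j$. Perform the star subdivisions at $v_1,\ldots,v_n$. They affect only cones containing $x_j$. Afterwards, the cones containing $x_j$ are spanned by $x_j$ and the proper subsets of $\{v_1,\ldots,v_n\}$. They are smooth because $P_j$ is unimodular, and the star of $x_j$ modulo $x_j$ has not changed. Do this for all $j$. Then take a projective toric resolution which keeps all smooth cones (\cite{CLS}, Theorem 11.1.9). This gives $X$.

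The divisor $L_j$ is the pullback of a hyperplane under a toric morphism $X\to\P^{n-1}$. A general fibre is the closure of an orbit of the one-parameter subgroup $x_j$. It meets $X_{x_j}$ and $X_{-x_j}$ transversally in one point each, and it meets no other invariant divisor. This proves (1).

For (2) we may assume that $D$ is integral, as the nef cone is rational polyhedral. By (1), the polytope of $D$ equals its own face in the direction $x_j$. This face is the polytope of $D|_{X_j}$, and so it is a translate of a multiple of $P_j$.
\end{proof}

\begin{lemma}\label{L:filling}
Let $X$ be a smooth projective toric variety of dimension $n\geq2$. There is an integer $b$ with the following property. Let $D_1,\ldots,D_b\in A^1$, and let $u\in A^{\geq2}$ have big degree two part. Then $u=\sum_{a=1}^be^{D_a}z_a$, where for all sufficiently divisible $m$ each $\psi^mz_a$ is the Chern character of the structure sheaf of a subscheme of codimension at least two.
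\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_k$, with $k\geq2$, be prime divisors whose intersection has codimension $k$, and let $c_1,\ldots,c_k$ be positive rational numbers. Then $z=\prod_l(1-e^{-c_lF_l})$ is a class of the required kind. Indeed, by the Koszul resolution, $\psi^mz$ is the Chern character of the structure sheaf of $\bigcap_lmc_lF_l$.

Let $o_k$ be the number of orbits of codimension $k$, and put $b=\sum_{k=2}^n(o_k+1)$. Suppose that $u\in A^{\geq k}$ has big degree $k$ part $u_k$. It suffices to show that we can subtract $o_k+1$ terms $e^{D}z$, with prescribed classes $D$, so that the remainder lies in $A^{\geq k+1}$ and, if $k<n$, has big degree $k+1$ part.

Let $H$ be very ample, and write $u_k=\delta H^k+\sum_Zc_Z[Z]$ with positive rational coefficients, where $Z$ runs through the orbit closures of codimension $k$. Each $Z$ is a transversal intersection of $k$ invariant divisors. So we can subtract a term $e^Dz$ with leading part $c_Z[Z]$. For the last term, take $k$ general members of $|H|$ with the coefficients $(\delta\kappa,1/\kappa,1,\ldots,1)$, where $\kappa>0$ is rational. Then
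$$e^Dz=\delta H^k+\delta H^k\Big(D-\tfrac12\big(\delta\kappa+\kappa^{-1}+k-2\big)H\Big)+\cdots .$$
The remainder lies in $A^{\geq k+1}$. Its degree $k+1$ part is $\frac12\delta^2\kappa H^{k+1}+O(1)$ as $\kappa\to\infty$. If $k<n$, this is big for large $\kappa$.
\end{proof}

\end{document}
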